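# A short proof of hyperbolicity for the renormalisation of torus flows at a Koch-type frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes Dias proved that a constant vector field of Koch type on $\mathbb T^d$ is a hyperbolic fixed point of a renormalisation operator, with a stable manifold of codimension $d-1$. We give a short, self-contained proof for the same operator on the same space. A change of unknown reduces the nonlinear step to one contraction, with better constants. The spectrum is computed without a Diophantine estimate. We also prove that the real fields on the stable manifold are exactly those analytically conjugate to a multiple of the fixed point.

## 1. Introduction

### Setting

Let $d\ge2$. Write $\|\cdot\|$ for the $\ell^1$ norm on $\mathbb C^d$, and put $e_k(\theta)=e^{2\pi i k\cdot\theta}$. For $f=\sum_{k\in\mathbb Z^d}f_ke_k$ with $f_k\in\mathbb C^d$, set $\mathbb Ef=f_0$ and
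$$
\|f\|_r=\sum_k\|f_k\|e^{r\|k\|},\qquad 
\|f\|'_r=\sum_k(1+2\pi\|k\|)\|f_k\|e^{r\|k\|}.
$$
These norms define Banach spaces $\mathcal A_r$ and $\mathcal A'_r$ of analytic vector fields on the strip $D_r=\{\|\operatorname{Im}\theta\|<r/2\pi\}$. Both dominate the supremum norm there. Pull-back is written $U^*X=(DU)^{-1}X\circ U$.

A vector $\omega\in\mathbb R^d$ is of *Koch type*, $\omega\in KT_d$, if it is proportional to a vector $(1,\omega_2,\dots,\omega_d)$ whose entries form a $\mathbb Q$-basis of a real number field. Given $\sigma>0$, call $k\in\mathbb Z^d$ *resonant* if $|k\cdot\omega|\le\sigma\|k\|$. Write $f=f^++f^-$, where $f^+$ contains the resonant modes, including $k=0$.

As in [LD, §6], fix the following data.

* A matrix $T\in GL(d,\mathbb Z)$ with simple eigenvalues $\lambda,\lambda_2,\dots,\lambda_d$, such that $T\omega=\lambda\omega$ and $|\lambda|>1>|\lambda_2|\ge\dots\ge|\lambda_d|$.
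* The vector $\bar\omega$ with $T^\top\bar\omega=\lambda\bar\omega$ and $\bar\omega\cdot\omega=1$.
* Positive numbers $\sigma,\kappa,\rho,\rho'$ with $\kappa\rho<\rho'<\rho$ and
$$
\|T^\top k\|\le\kappa\|k\|\quad\text{for all resonant }k. \tag{1}
$$

The Appendix shows that such data exist for every $\omega\in KT_d$ and all $0<\rho'<\rho$. In [LD] one may also arrange (1) by changing the norm on $\mathbb C^d$. Our proofs apply to any conjugation-invariant norm, scaled so that $|k\cdot z|\le\|k\|\|z\|$ and $\|k\|\ge1$ for $k\in\mathbb Z^d\setminus\{0\}$.

For $X$ near $\omega$, let $U=\mathrm{id}+u$ be the map near the identity with $u^+=0$ and $(U^*X)^-=0$. Its existence and uniqueness are part of what must be proved. The renormalisation operator is
$$
\mathcal R(X)=\frac{\tilde X}{\bar\omega\cdot\mathbb E\tilde X},
\qquad \tilde X=T^{-1}(U^*X)\circ T .
$$

Split $\mathcal A'_\rho=E^s\oplus E^u$, and accordingly $f=f^s+f^u$, where
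$$
E^s=\{f:\mathbb Ef\in\mathbb C\omega\},\qquad 
E^u=\{v\in\mathbb C^d:\bar\omega\cdot v=0\}.
$$
The space $E^u$ is spanned by the eigenvectors of $T$ for $\lambda_2,\dots,\lambda_d$.

### Results

**Theorem A** ([LD, Theorem 8.1]). *The operator $\mathcal R$ is analytic near $\omega$ in $\mathcal A'_\rho$, and $\omega$ is a hyperbolic fixed point. More precisely:*

1. *$D\mathcal R(\omega)$ is compact and preserves $E^s$ and $E^u$. It has spectral radius $0$ on $E^s$, and eigenvalues $\lambda/\lambda_2,\dots,\lambda/\lambda_d$ on $E^u$.*
2. *The local unstable manifold $W^u$ is a neighbourhood of $\omega$ in $\omega+E^u$, so it has dimension $d-1$.*
3. *The local stable manifold $W^s$ is an analytic graph tangent to $E^s$, so it has codimension $d-1$. Orbits on it converge to $\omega$ faster than any geometric sequence.*

The following dynamical interpretation is also asserted in [LD, §§8, 10].

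**Theorem B.** *For real $X\in\mathcal A'_\rho$ sufficiently close to $\omega$, the following are equivalent.*

* (i) *$X\in W^s$.*
* (ii) *$H^*X=c\,\omega$ for some $c>0$ and some real-analytic diffeomorphism $H$ of $\mathbb T^d$ isotopic to the identity.*
* (iii) *Some orbit of $X$, lifted to $\mathbb R^d$, has winding ratio $\omega/\|\omega\|$. That is, $\|\theta(t)\|\to\infty$ and $\theta(t)/\|\theta(t)\|\to\omega/\|\omega\|$ as $t\to+\infty$.*

### Previous work

Renormalisation of torus flows was proposed by MacKay [M]. The resonant cone, the class $KT_d$ and the mechanism by which $T$ expels modes from the cone come from Koch's work on Hamiltonians [K].

Most of the proof in [LD] is the construction of $U$ by a homotopy method. One differentiates $F(u)=((\mathrm{id}+u)^*X)^-$, inverts $DF(0)$, estimates $DF(u)-DF(0)$, inverts $DF(u)$, and integrates $\dot u=-DF(u)^{-1}F(0)$ in a Banach space. For $\sigma<\|\omega\|$ this works on the ball of radius
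$$
\hat\varepsilon=\frac{\sqrt6-2}{12}\,\sigma\,
\min\Big\{\frac{\rho-\rho'}{4\pi},\ \frac{3-\sqrt6}{6}\,\frac{\sigma}{\|\omega\|}\Big\}.
$$
The spectrum is then found using the Diophantine property of $\omega$.

The later version of this construction ([KLM]; see [LD2, Theorem 4.1]) keeps the homotopy and a radius of order $\sigma^2/\|\omega\|$. Koch and Kocić [KK] prove normal form and stable manifold theorems for other operators, on $\mathbb T^d\times\mathbb R^\ell$. For linear skew flows, where no composition occurs, nonresonant modes can be removed by the implicit function theorem [KL, HY].

Linearisation results like Theorem B go back to Arnold [A] and hold for far more general frequencies. See [LD2] and the recent quantitative theorem for Brjuno vectors in [CLGMM].

### What is new

The contribution is the proof, which makes three simplifications.

1. **One unknown and one contraction.** The coordinate change has only nonresonant modes and the new field has only resonant modes, so both fit into a single function $h$. It solves an equation $h=f+(\text{higher-order terms})$ with no loss of derivatives. There is no homotopy, no Newton scheme and no inversion of a variable-coefficient operator. The radius improves from order $\sigma^2/\|\omega\|$ to order $\sigma$.
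2. **No Diophantine estimate.** The spectrum follows from (1) and the fact that a nonzero integer vector has norm at least $1$.
3. **One inequality for the local dynamics.** Since $\mathcal R$ is affine on $\omega+E^u$, it contracts the stable component of every nearby field. This identifies $W^u$, gives the rate on $W^s$, and yields the winding criterion.

Treating the normal form as an unknown in the conjugacy equation is classical in Poincaré–Dulac theory. The two facts in item 2 also underlie the varying strips of [KLM, LD2].

Sections 2–4 prove Theorem A. Apart from elementary facts about analytic maps, they use only the contraction principle, in the following form.

> **(C)** Let $\Phi_p(x)$ be analytic in $(p,x)$ for $x$ in an open ball about $0$. Suppose each $\Phi_p$ maps this ball into a smaller concentric ball, with Lipschitz constant at most $\vartheta<1$, where $\vartheta$ is independent of $p$. Then $\Phi_p$ has a unique fixed point. It is analytic in $p$, being the uniform limit of $\Phi_p^n(0)$.

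## 2. Eliminating the nonresonant modes

In this section $\omega\in\mathbb C^d$, $\sigma>0$ and $0<\rho'<\rho$ are arbitrary. Define
$$
Gh=\sum_{k\text{ nonresonant}}\frac{h_k}{2\pi i\,k\cdot\omega}\,e_k,
\qquad\text{so that}\qquad D(Gh)\,\omega=h^- .
$$
In this sum $|k\cdot\omega|>\sigma\|k\|\ge\sigma$. Hence $G:\mathcal A_{\rho'}\to\mathcal A'_{\rho'}$ is bounded. Since $\|\cdot\|_{\rho'}$ is submultiplicative,
$$
2\pi\|Gh\|_{\rho'}\le\frac{\|h^-\|_{\rho'}}{\sigma},\qquad
\|D(Gh)\,g\|_{\rho'}\le\frac{\|h^-\|_{\rho'}\|g\|_{\rho'}}{\sigma}. \tag{2}
$$

Next suppose $s=2\pi\|u\|_{\rho'}/(\rho-\rho')<1$. In the series $f\circ(\mathrm{id}+u)=\sum_kf_ke_k\exp(2\pi i\,k\cdot u)$ we have $\|e_k\exp(2\pi i\,k\cdot u)\|_{\rho'}\le e^{\rho\|k\|}$. Therefore
$$
\|f\circ(\mathrm{id}+u)\|_{\rho'}\le\|f\|_\rho,\qquad
\|(Df\circ(\mathrm{id}+u))\,g\|_{\rho'}\le\|f\|'_\rho\|g\|_{\rho'}. \tag{3}
$$
If we expand the exponentials, the term of degree $m$ in $u$ has norm at most $s^m\|f\|_\rho$. So the composition is jointly analytic in $(f,u)$.

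**Proposition 1.** *Let $\varepsilon=\frac\sigma2\min\{\rho-\rho',\frac12\}$. For $\|f\|'_\rho<\varepsilon$, the equation*
$$
h=f\circ(\mathrm{id}+Gh)-D(Gh)\,h^+ \tag{4}
$$
*has a unique solution $h=h(f)$ with $\|h\|_{\rho'}<2\varepsilon$. It is analytic in $f$, and $\|h\|_{\rho'}\le\frac87\|f\|_\rho$. The map $U=\mathrm{id}+Gh$ embeds $D_{\rho'}$ in $D_\rho$, and*
$$
U^*(\omega+f)=\omega+h^+ .
$$
*If $f^-=0$, then $h=f$ and $U=\mathrm{id}$. Moreover $Dh(0)g=g$, and $(Dh(\psi)g)^+=g^+$ at every constant $\psi$ in the ball.*

**Proof.** Let $\Phi_f(h)$ be the right side of (4), and let $\|h\|_{\rho'}<2\varepsilon$. Then $\|h\|_{\rho'}<\sigma/2$, and $2\pi\|Gh\|_{\rho'}<\rho-\rho'$ by (2). We have $\|h^-\|_{\rho'}+\|h^+\|_{\rho'}=\|h\|_{\rho'}$, so (2) and (3) give
$$
\|\Phi_f(h)\|_{\rho'}\le\|f\|_\rho+\frac{\|h\|_{\rho'}^2}{4\sigma}
\le\|f\|_\rho+\frac18\|h\|_{\rho'}<\frac54\varepsilon
$$
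and
$$
\|D\Phi_f(h)\|\le\frac{\|f\|'_\rho}{2\pi\sigma}+\frac{\|h\|_{\rho'}}{\sigma}
\le\frac1{8\pi}+\frac12<1 .
$$
By (C) there is a unique solution, analytic in $f$. The first estimate gives the bound $\frac87\|f\|_\rho$.

By (2), $U$ maps $D_{\rho'}$ into $D_\rho$, and $\|DU-I\|\le\frac12$ on the convex set $D_{\rho'}$. So $U$ is an embedding. By (4),
$$
DU\,(\omega+h^+)=\omega+h^++h^-+D(Gh)\,h^+=(\omega+f)\circ U. \tag{5}
$$

If $f^-=0$, then $Gf=0$ and $h=f$ solves (4). Finally, differentiating (4) at $f=h=\psi$ in the direction $g$ gives $\dot h=g-D(G\dot h)\psi$. The last term is nonresonant, and it vanishes when $\psi=0$. ∎

**This is the coordinate change of [LD].** Suppose $f$ and $u\in\mathcal A'_{\rho'}$ are small, $u^+=0$, and $(\mathrm{id}+u)^*(\omega+f)=\omega+g$ with $g^-=0$. Then $h=Du\,\omega+g$ is small, $Gh=u$ and $h^+=g$. Reading (5) backwards shows that $h$ solves (4). Thus $U$ is unique near $\omega$, and by analyticity our map $X\mapsto U^*X$ agrees with that of [LD] on the whole ball considered there.

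For $\sigma<\|\omega\|$ we have $\varepsilon>70\hat\varepsilon$. So Proposition 1 contains [LD, Theorem 5.2], with better constants.

## 3. The operator and its spectrum

Define
$$
Lh=\lambda T^{-1}h^+\circ T-(\bar\omega\cdot\mathbb Eh)\,\omega .
$$
Then $L\omega=0$, and $L=\lambda T^{-1}$ on $E^u$. For $k\ne0$ and $z\in\mathbb C^d$,
$$
L(z\,e_k)=
\begin{cases}
\lambda T^{-1}z\;e_{T^\top k}&\text{if $k$ is resonant},\\
0&\text{otherwise}.
\end{cases} \tag{6}
$$

Choose $\rho_1>\rho$ with $\kappa\rho_1<\rho'$. Regard $L$ as a map from $\mathcal A_{\rho'}$ to $\mathcal A'_{\rho_1}$. By (1), it multiplies the norm of a mode $k\neq0$ by at most
$$
\|\lambda T^{-1}\|\,(1+2\pi\|k\|)\,e^{-(\rho'-\kappa\rho_1)\|k\|},
$$
which tends to $0$ as $\|k\|\to\infty$. So $L$ is a norm limit of finite-rank operators. In particular it is compact, also as an operator on $\mathcal A'_\rho$.

Substituting $U^*X=\omega+h^+$ in the definition of $\mathcal R$ gives the exact formula
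$$
R(f):=\mathcal R(\omega+f)-\omega=\frac{L\,h(f)}{b(f)},
\qquad b(f)=1+\bar\omega\cdot\mathbb Eh(f). \tag{7}
$$
Hence $R$ is analytic near $0$, with values in $\mathcal A'_{\rho_1}\subset\mathcal A'_\rho$. It satisfies $R(0)=0$ and $DR(0)=L$.

The operator $L$ preserves $E^s$ and $E^u$, and its eigenvalues on $E^u$ are the $\lambda/\lambda_j$. To treat $E^s$, suppose $k\ne0$ and $L^n(ze_k)\ne0$. By (6) and (1), the integer vector $k'=(T^\top)^nk$ satisfies
$$
1\le\|k'\|\le\kappa^n\|k\|,\qquad\text{so}\qquad \|k\|-\|k'\|\ge\kappa^{-n}-1 .
$$
Summing over the modes and using $L\omega=0$, we obtain
$$
\|L^n|_{E^s}\|\le\|\lambda T^{-1}\|^n\,e^{-\rho(\kappa^{-n}-1)} . \tag{8}
$$
Thus $L$ has spectral radius $0$ on $E^s$. This proves part 1 of Theorem A, and with it hyperbolicity.

## 4. The invariant manifolds

At this point [LD] appeals to the stable manifold theorem. We give a direct argument, using Perron's method for $W^s$.

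Fix any $q\in(0,1)$, and put $\mu=|\lambda_2/\lambda|<1$. On $E^s$ define
$$
|\xi|=\sum_{n\ge0}(2/q)^n\|L^n\xi\|'_\rho ,
$$
which is an equivalent norm by (8). On $E^u$ let $|\cdot|$ be the maximum norm in an eigenbasis of $T$. Put $|f|=\max\{|f^s|,|f^u|\}$. Then
$$
|L\xi|\le\tfrac q2|\xi|\quad(\xi\in E^s),\qquad |L^{-1}v|\le\mu|v|\quad(v\in E^u).
$$

Write $R=L+N$, so that $N(f)=O(|f|^2)$. Choose $0<\eta\le q/2$ with $\mu(1+\eta)<1$. Choose $\delta>0$ so that $N$ is analytic and $\eta$-Lipschitz on $B=\{|f|<\delta\}$. By definition, $\omega+f$ lies in $W^s$ if the forward $R$-orbit of $f$ stays in $B$. It lies in $W^u$ if $f$ has an infinite backward orbit in $B$.

For $v\in E^u\cap B$ we have $h(v)=v$ and $b(v)=1$, so $N(v)=0$. Therefore $|N(f)|=|N(f)-N(f^u)|\le\eta|f^s|$, and
$$
|(Rf)^s|\le q\,|f^s|\qquad\text{for every }f\in B. \tag{9}
$$

**The unstable manifold.** If $f$ has an infinite backward orbit in $B$, then (9) gives $|f^s|\le q^n\delta$ for all $n$, so $f\in E^u$. Conversely, each $v\in E^u\cap B$ has the backward orbit $L^{-n}v$. Hence $W^u=\omega+(E^u\cap B)$.

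**The stable manifold.** Let $\xi\in E^s\cap B$. A sequence $x=(x_n)_{n\ge0}$ in $B$ is an orbit with $x_0^s=\xi$ if and only if
$$
x_0^s=\xi,\qquad x_{n+1}^s=(Rx_n)^s,\qquad x_n^u=L^{-1}\big(x_{n+1}^u-N(x_n)^u\big). \tag{10}
$$
Write this system as $x=\Gamma_\xi(x)$. On sequences in $B$, with the norm $|x|_\infty=\sup_n|x_n|$, the map $\Gamma_\xi$ has Lipschitz constant at most $\vartheta=\max\{q,\mu(1+\eta)\}<1$. So it has at most one fixed point. It also satisfies
$$
|\Gamma_\xi(x)|_\infty\le\max\{|\xi|,\ \vartheta|x|_\infty\}.
$$
It is analytic in $(\xi,x)$ for $|x|_\infty<\delta$, because Cauchy's estimates for $N$ are uniform in $n$.

By (C), the fixed point $x(\xi)$ exists and is analytic in $\xi$. The last inequality gives $|x(\xi)|_\infty\le|\xi|$. Putting $\gamma(\xi)=x_0(\xi)^u$, we conclude that
$$
W^s=\{\omega+\xi+\gamma(\xi):\ \xi\in E^s\cap B\}.
$$
The last equation in (10) gives $(1-\mu)\sup_n|x_n^u|=O(|\xi|^2)$. So this graph is tangent to $E^s$.

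Since $|\gamma(\xi)|\le|\xi|$, we have $|f|=|f^s|$ whenever $\omega+f\in W^s$. As $W^s$ is forward invariant, (9) gives
$$
|R^nf|\le q^n|f|\qquad(\omega+f\in W^s). \tag{11}
$$
In particular, the germ of $W^s$ at $\omega$ does not depend on $q$ or $\delta$. Since $q$ is arbitrary, convergence is faster than any geometric sequence. **Theorem A is proved.** ∎

*Remark.* Summing $x^s_{n+1}=Lx_n^s+N(x_n)^s$ and using (11) gives $|(R^nf)^s|\le|L^nf^s|+Cq^n|f|^2$ on $W^s$. Together with (8) and (11), this recovers the convergence rates of [LD, §10].

## 5. Proof of Theorem B

This section is not needed for Theorem A. Fix $q$ with $q\|T\|\le\frac12$. Write $X=\omega+f$ and $u(f)=Gh(f)$. Constants $C$ are independent of $f$ and $n$.

We first record two symmetries. The set of resonant indices is symmetric under $k\mapsto-k$, so $h$, $u$ and $R$ preserve real fields. For real $f$, the map $U=\mathrm{id}+u(f)$ is a diffeomorphism of $\mathbb T^d$, since $\|DU-I\|\le\frac12$.

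Next let $\tau_af=f(\cdot+a)$ for $a\in\mathbb R^d$. Uniqueness in (4) gives $h(\tau_af)=\tau_ah(f)$, and clearly $L\tau_a=\tau_{T^{-1}a}L$. Hence
$$
u(\tau_af)=\tau_au(f),\qquad R\tau_a=\tau_{T^{-1}a}R,\qquad|\tau_af|=|f|. \tag{12}
$$
In particular, real translations preserve $W^s$.

### (i) implies (ii)

Put $x_n=R^nf$, and define on $\mathbb R^d$
$$
v_n=T^nu(x_n)\circ T^{-n},\qquad Y_n=\omega+\lambda^{-n}T^nx_n\circ T^{-n}.
$$
The definition of $\mathcal R$, transported by $T^n$, reads $(\mathrm{id}+v_n)^*Y_n=b(x_n)Y_{n+1}$. Therefore $H_n=(\mathrm{id}+v_0)\circ\dots\circ(\mathrm{id}+v_{n-1})$ satisfies
$$
X\circ H_n=c_n\,DH_n\,Y_n,\qquad c_n=\prod_{j<n}b(x_j). \tag{13}
$$
By (11), $Y_n\to\omega$ uniformly on $\mathbb R^d$, and $c_n\to c>0$.

Let $r=\min\{\rho',(\rho_1-\rho)/\|T^{-1}\|\}$. We claim that each $v_n$ extends analytically to $D_r$, with
$$
\sup_{D_r}\|v_n\|\le C\,2^{-n}|f|. \tag{14}
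$$
This is clear for $n=0$. For $n\ge1$ we use complex translations, a device taken from [KK] (see also [LD2]).

Since $\|x_1\|'_{\rho_1}\le C|f|$, the formula $y(a)=\tau_{T^{-1}a}x_1$ defines an analytic map $y:D_r\to\mathcal A'_\rho$ with $|y(a)|\le C|f|<\delta$. The identity $y(a)^u=\gamma(y(a)^s)$ holds for real $a$, and hence on all of $D_r$. So $\omega+y(a)\in W^s$ for every $a\in D_r$. For real $a$, (12) gives
$$
v_n(a)=T^n\,\big[u(R^{n-1}y(a))\big](0).
$$
The right side is analytic on $D_r$. By (11), it is bounded there by $C\|T\|^nq^{n-1}|f|$. This proves (14).

For small $f$, the bounds (14) sum to less than $r/4\pi$. So every $H_n$ is defined on $D_{r/2}$, and $\|H_n-\mathrm{id}\|\le C|f|$ there. By Montel's theorem, a subsequence converges locally uniformly, with its derivatives, to an analytic map $H$.

The map $H-\mathrm{id}$ is periodic and real on $\mathbb R^d$. For small $f$, Cauchy's estimate gives $\|DH-I\|\le\frac12$ on $\mathbb R^d$. Thus $H$ is a diffeomorphism of $\mathbb T^d$ isotopic to the identity. Passing to the limit in (13) gives $H^*X=c\,\omega$.

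### (ii) implies (iii)

Every lifted orbit has the form $H(\theta_0+ct\omega)=ct\omega+O(1)$.

### (iii) implies (i)

As in [LD2, §3], we use the asymptotic direction to control the mean. For $z\in\mathbb C^d$, recall that $z^u=z-(\bar\omega\cdot z)\omega$. Call a real $f$ *balanced* if $\omega+f$ has a lifted orbit with
$$
\liminf_{|t|\to\infty}\ \|\theta(t)^u\|/|t|=0 .
$$
Condition (iii) implies this, because $\theta(t)=O(|t|)$ and $\omega^u=0$.

If $f\in B$ is balanced, so is $Rf$. Indeed, $t\mapsto T^{-1}U^{-1}\big(\theta(\lambda t/b(f))\big)$ is an orbit of $\omega+Rf$, the map $U^{-1}-\mathrm{id}$ is bounded, and $T$ commutes with $z\mapsto z^u$.

Along any orbit,
$$
\frac{\theta(t)^u-\theta(0)^u}{t}=f^u+\frac1t\int_0^t\big(f^s(\theta(t'))\big)^u\,dt' .
$$
Hence every balanced $f$ satisfies $|f|\le K|f^s|$, for a fixed constant $K\ge1$.

Now let $f$ be balanced with $K|f|<\delta$. By induction and (9),
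$$
|R^nf|\le K|(R^nf)^s|\le Kq^n|f|<\delta\qquad\text{for all }n\ge0 .
$$
So $X\in W^s$. ∎

## Appendix. Existence of the data

The existence of $T$ is due to Koch [K, Lemma 4.1]. We include a proof for completeness.

Normalise $\omega_1=1$, and let $F\subset\mathbb R$ be the field with basis $\omega_1,\dots,\omega_d$. Put $M=\sum_j\mathbb Z\omega_j$. The ring $\mathcal O=\{x\in F:xM\subset M\}$ is an order of $F$.

Consider the space of real vectors $(t_\iota)$, indexed by the $d$ embeddings $\iota:F\to\mathbb C$, with $t_{\bar\iota}=t_\iota$ and $\sum t_\iota=0$. Dirichlet's unit theorem [BS, Chapter 2] says that the vectors $(\log|\iota(x)|)_\iota$, for $x\in\mathcal O^\times$, form a lattice of full rank in this space. Such a lattice meets the nonempty open cone where $t_\iota<0$ for all $\iota\ne\mathrm{id}$. So there is a unit $\lambda$ with $|\lambda|>1$ and $|\iota(\lambda)|<1$ for $\iota\ne\mathrm{id}$.

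Since $\lambda M=M$, the relation $T\omega=\lambda\omega$ defines a matrix $T\in GL(d,\mathbb Z)$, whose eigenvalues are the $\iota(\lambda)$. Its characteristic polynomial is a power of the minimal polynomial of $\lambda$ and has $\lambda$ as a simple root. Hence all its eigenvalues are simple.

The matrix $T^\top$ preserves $\omega^\perp$ and has eigenvalues $\lambda_2,\dots,\lambda_d$ there. Given $0<\kappa<\rho'/\rho$, replace $\lambda$ by a power so large that $\|T^\top k\|<\kappa$ for all unit vectors $k\in\omega^\perp$. By compactness of the unit sphere, (1) then holds for all sufficiently small $\sigma$.
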